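\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The limit formula for quantum relaxation]{A Short Proof of the Limit
Formula in a Random Matrix Model of Quantum Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrix, reduced density matrix, Schur complement}

\begin{abstract}
Lebowitz, Lytova and Pastur \cite{LLP} proved a formula for the
$n\to\infty$ limit of the mean reduced density matrix of a two-level
system coupled to an $n$-level reservoir through a GUE matrix. We give a
short self-contained proof of this formula. Its integrand is read off from
a corner of the inverse of a block triangular matrix, and one application
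of the Schur complement formula gives the limit of that inverse.
Independence is used only to bound the variance of a quadratic form, so
the proof also covers Wigner matrices with bounded fourth moments.
\end{abstract}

\maketitle

\section{Introduction}

Lebowitz and Pastur \cite{LP04} proposed a relative of the spin-boson model
in which a two-level system is coupled to its reservoir by a large random
matrix. They announced an integral formula for the limiting reduced density
matrix, which was then proved as the main result of \cite{LLP} (Theorem 4.1
there). Bratus and Pastur \cite{BP} later treated systems with more levels,
also with a Gaussian interaction. Our purpose is to give an elementary proof
of the formula.

The model is as follows. The reservoir Hamiltonian $h_n$ is a non-random
Hermitian $n\times n$ matrix with eigenvalues $E_j=E_j^{(n)}$ and
orthonormal eigenvectors $e_j$, $j=1,\dots,n$. The only assumption on it is
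the weak convergence
\begin{equation}\label{nu}
\nu_0^{(n)}:=n^{-1}\sum_{j=1}^n\delta_{E_j}\longrightarrow\nu_0,
\qquad n\to\infty,
\end{equation}
to a probability measure $\nu_0$ on $\mathbb R$. The interaction is a random
Hermitian matrix $w_n$ whose entries $w_{jk}$, $j\le k$, in the basis
$\{e_j\}$ are independent and satisfy
\begin{equation}\label{w}
\langle w_{jk}\rangle=0,\quad \langle|w_{jk}|^2\rangle=1\quad(j<k),
\qquad \langle|w_{jk}|^4\rangle\le m_4\quad(j\le k).
\end{equation}
Here $\langle\dots\rangle$ is the expectation and $m_4$ does not depend on
$n$. The GUE matrix of \cite{LLP} satisfies these conditions in every
orthonormal basis, by unitary invariance. The composite system has the
Hamiltonian
\begin{equation}\label{H}
H=s\sigma^z\otimes\mathbf 1_n+\mathbf 1_2\otimes h_n
+v\sigma^x\otimes w_n/n^{1/2},\qquad s,v>0,
\end{equation}
where $\sigma^z e_\alpha=\alpha e_\alpha$ and $\sigma^xe_\alpha=e_{-\alpha}$
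in the standard basis $e_\alpha$, $\alpha=\pm$, of $\mathbb C^2$. It starts
in the state $\rho(0)\otimes P_k$, where $\rho(0)$ is a $2\times2$ density
matrix and $P_k=e_ke_k^*$. The mean reduced density matrix at time $t$ is
\begin{equation}\label{rho}
\rho^{(n)}_{\alpha,\delta}(E_k,t)=\sum_{j=1}^n\Bigl\langle
\bigl(e^{-itH}(\rho(0)\otimes P_k)e^{itH}\bigr)_{\alpha j,\delta j}
\Bigr\rangle,\qquad\alpha,\delta=\pm .
\end{equation}
If $X$ acts in $\mathbb C^p\otimes\mathbb C^n$, then $X_{jk}$ denotes its
$p\times p$ block $\{X_{\alpha j,\beta k}\}_{\alpha,\beta}$. Matrix norms are
operator norms.

Because (\ref{rho}) contains two evolution operators, its limit is a
two-point function. In \cite{LLP} the one-point functions are found first,
and two further systems of equations then give the two-point functions. The
equations come from the Duhamel formula and Gaussian integration by parts,
and their remainders are bounded by the Poincar\'e--Nash inequality. We
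avoid this hierarchy by means of the identity
\begin{equation}\label{tri}
\begin{pmatrix}X&-A\\0&Y\end{pmatrix}^{-1}
=\begin{pmatrix}X^{-1}&X^{-1}AY^{-1}\\0&Y^{-1}\end{pmatrix}.
\end{equation}
It shows that the two-point function of (\ref{H}) is a one-point function
of a matrix of the same form, with non-Hermitian $4\times4$ coefficients.
The one-point function is found in Section \ref{s:one} from a single
contraction inequality, and the formula is deduced in Section \ref{s:evol}.

The ingredients are known. The Schur complement argument is the classical
one for the semicircle law and its deformation \cite{Pa,BS}. Equations with
matrix coefficients appear in \cite{HT,An}, and for the equilibrium state of
this model in \cite{LLP,LP15}. Their solution by iteration is studied in
\cite{HRS}. Identity (\ref{tri}) is the product rule of the linearization
method of free probability, see \cite{HMS}. Passing from a two-resolvent
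limit to the dynamics by contour integration is the route of \cite{LP04},
and is used for deformed Wigner matrices in \cite{EHRR}. What we add is the
combination of these ideas into a short proof. No result of the cited
papers is used below.

We will use \emph{Vitali's theorem} in the following form. If a locally
uniformly bounded sequence of analytic functions on a connected open subset
of $\mathbb C^l$ converges on a non-empty open set, then it converges locally
uniformly on the whole domain, and the limit is analytic.

\section{One-Point Functions}\label{s:one}

We first construct the functions that enter the limit formula.

\begin{lemma}\label{l:f}
There is exactly one pair of functions $f_\pm$, analytic in
$\mathbb C\setminus\mathbb R$ and with $\Im f_\alpha(z)\,\Im z>0$, such that
\begin{equation}\label{f}
f_\alpha(z)=\int f_\alpha(\lambda,z)\,\nu_0(d\lambda),\qquad
f_\alpha(\lambda,z):=\frac1{\lambda+\alpha s-z-v^2f_{-\alpha}(z)} .
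\end{equation}
Moreover, $|f_\alpha(\lambda,z)|\le|\Im z|^{-1}$ for all real $\lambda$.
\end{lemma}

\begin{proof}
Write (\ref{f}) as $f=\Phi(f)$, where $\Phi$ acts on analytic pairs $g$ with
$\Im g_\alpha(z)\,\Im z\ge0$. For such pairs the imaginary part of the
denominator has the sign of $-\Im z$ and modulus at least $|\Im z|$. Hence
$\Im\Phi_\alpha(g)\,\Im z>0$, $|\Phi_\alpha(g)|\le|\Im z|^{-1}$, and at each
$z$
\[
|\Phi_\alpha(g)-\Phi_\alpha(\tilde g)|\le
v^2|\Im z|^{-2}\,|g_{-\alpha}-\tilde g_{-\alpha}| .
\]
The iterates $\Phi^m(0)$ therefore converge for $|\Im z|>v$, and so in both
half-planes by Vitali's theorem. By the same inequality their limit is a
fixed point, and any two fixed points agree for $|\Im z|>v$, hence
everywhere.
\end{proof}

Let $f(z)$ and $f(\lambda,z)$ be the diagonal $2\times2$ matrices with the
entries (\ref{f}). Then
\begin{equation}\label{fm}
f(\lambda,z)=\bigl(\lambda+s\sigma^z-z-v^2\sigma^xf(z)\sigma^x\bigr)^{-1},
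\qquad f(z)=\int f(\lambda,z)\,\nu_0(d\lambda).
\end{equation}
The next theorem relates equations of this type to random matrices. Its
coefficients $Z$ and $S$ need not be Hermitian.

\begin{theorem}\label{t:one}
Assume (\ref{nu}) and (\ref{w}). Let $Z,S,F$ be fixed $p\times p$ matrices,
let $b>0$ satisfy $b\|S\|<1$, and put
\[
M=Z\otimes\mathbf 1_n+\mathbf 1_p\otimes h_n+S\otimes w_n/n^{1/2}.
\]
Suppose that

(i) for all $n$, $k$ and $w_n$, both $M$ and the matrix obtained from $M$ by
deleting the $k$th block row and column have inverses of norm at most $b$;

(ii) for all real $\lambda$ the inverse $F(\lambda):=(Z+\lambda-SFS)^{-1}$
exists and has norm at most $b$, and $F=\int F(\lambda)\,\nu_0(d\lambda)$.

\noindent Then $\cG=M^{-1}$ satisfies
\[
\varepsilon_n:=\max_{1\le k\le n}\bigl\langle\|\cG_{kk}-F(E_k)\|\bigr\rangle
\longrightarrow0,\qquad n\to\infty.
\]
\end{theorem}

\noindent The proof rests on two standard facts.

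\begin{proposition}\label{p:schur}
(Schur complement formula). If the block matrix on the left and its corner
$Y$ are invertible, then so is $X-UY^{-1}V$, and
\[
\begin{pmatrix}X&U\\V&Y\end{pmatrix}^{-1}
=\begin{pmatrix}0&0\\0&Y^{-1}\end{pmatrix}
+\begin{pmatrix}1\\-Y^{-1}V\end{pmatrix}(X-UY^{-1}V)^{-1}
\begin{pmatrix}1&-UY^{-1}\end{pmatrix}.
\]
\end{proposition}

\begin{proposition}\label{p:quad}
Let $y\in\mathbb C^l$ have independent components with $\langle y_j\rangle=0$,
$\langle|y_j|^2\rangle=1$ and $\langle|y_j|^4\rangle\le m_4$. Then for every
non-random $l\times l$ matrix $X$
\[
\bigl\langle|y^*Xy-\Tr X|^2\bigr\rangle\le(m_4+2)\sum_{i,j}|X_{ij}|^2
\le(m_4+2)\,l\,\|X\|^2 .
\]
\end{proposition}

\noindent Indeed, $y^*Xy-\Tr X$ is the sum of the pairwise orthogonal random
variables $X_{ii}(|y_i|^2-1)$ and $X_{ij}\bar y_iy_j+X_{ji}\bar y_jy_i$,
$i<j$. Their second moments are at most $m_4|X_{ii}|^2$ and
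$2(|X_{ij}|^2+|X_{ji}|^2)$.

\begin{proof}[Proof of Theorem \ref{t:one}]
Fix $k$. Let $\cG'$ be the inverse of $M$ with its $k$th block row and
column deleted, extended by zeros in that row and column. By Proposition
\ref{p:schur}, $\cG-\cG'$ has rank at most $p$, and
\[
(\cG_{kk})^{-1}=Z+E_k+n^{-1/2}w_{kk}S-SQS,\qquad
Q=n^{-1}\sum_{i,j\ne k}\overline{w_{ik}}\,\cG'_{ij}\,w_{jk}.
\]
Since $\cG_{kk}-F(E_k)=\cG_{kk}\bigl(F(E_k)^{-1}-(\cG_{kk})^{-1}\bigr)F(E_k)$,
we get
\begin{equation}\label{key}
\|\cG_{kk}-F(E_k)\|\le b^2\|S\|^2\,\|Q-F\|+b^2\|S\|\,n^{-1/2}|w_{kk}| .
\end{equation}
Now write
\begin{align*}
Q-F={}&\Bigl(Q-\frac1n\sum_j\cG'_{jj}\Bigr)
+\frac1n\sum_j(\cG'_{jj}-\cG_{jj})\\
&+\frac1n\sum_j\bigl(\cG_{jj}-F(E_j)\bigr)
+\int F(\lambda)\,(\nu_0^{(n)}-\nu_0)(d\lambda).
\end{align*}
Each entry of the first term is $n^{-1}(y^*Xy-\Tr X)$, where
$y=(w_{jk})_{j\ne k}$ and $X$ is a submatrix of $\cG'$. As $X$ is independent
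of $y$ and $\|X\|\le b$, Proposition \ref{p:quad} bounds the mean modulus of
this entry by $b\,((m_4+2)/n)^{1/2}$. Each entry of the second term is
$n^{-1}$ times the trace of a submatrix of $\cG'-\cG$. This submatrix has
rank at most $p$ and norm at most $2b$, so the entry has modulus at most
$2bp/n$. The mean norm of the third term is at most $\varepsilon_n$. The
fourth term tends to zero by (\ref{nu}), because $F(\lambda)$ is bounded and
continuous.

All these bounds are uniform in $k$. Taking the expectation and the maximum
over $k$ in (\ref{key}), we obtain
\[
\varepsilon_n\le b^2\|S\|^2\varepsilon_n+o(1).
\]
Since $\varepsilon_n\le2b<\infty$ and $b\|S\|<1$, it follows that
$\varepsilon_n\to0$.
\end{proof}

\section{Time Evolution}\label{s:evol}

We come to the limit formula. With $f_\alpha(\lambda,z)$ as in (\ref{f}), put
\begin{equation}\label{f2}
f_{\beta,\gamma}(z_1,z_2)=\int f_\beta(\lambda,z_1)f_\gamma(\lambda,z_2)\,
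\nu_0(d\lambda).
\end{equation}

\begin{theorem}\label{t:main}
Assume (\ref{nu}) and (\ref{w}), and let $E^{(n)}_{k_n}\to E\in\mathbb R$.
Then the limit
\[
\rho_{\alpha,\delta}(E,t)=\lim_{n\to\infty}
\rho^{(n)}_{\alpha,\delta}(E^{(n)}_{k_n},t)
\]
exists uniformly in $t$ on every finite interval. For $t>0$ and any
$\eta_1,\eta_2>0$,
\begin{align}\label{main}
&\rho_{\alpha,\delta}(E,t)=\frac1{(2\pi)^2}\int_{L_2}dz_2\int_{L_1}dz_1\,
e^{it(z_2-z_1)}\\
&\times\frac{f_\alpha(E,z_1)f_\delta(E,z_2)\rho_{\alpha,\delta}(0)
+v^2f_{-\alpha}(E,z_1)f_{-\delta}(E,z_2)f_{\alpha,\delta}(z_1,z_2)
\rho_{-\alpha,-\delta}(0)}
{1-v^4f_{\alpha,\delta}(z_1,z_2)f_{-\alpha,-\delta}(z_1,z_2)},\notag
\end{align}
where $L_1=\mathbb R+i\eta_1$ and $L_2=\mathbb R-i\eta_2$ run from left to
right. The denominator does not vanish on $L_1\times L_2$.
\end{theorem}

\begin{remark}
As in \cite{LLP}, an integral over $L_j$ means the limit of the integrals
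over the segments $L_j(N)=\{z\in L_j:|\Re z|\le N\}$. The contours are those
of the one-sided Fourier transform, so (\ref{main}) is a formula for positive
times. At $t=0$ the limit is $\rho(0)$, and negative times are reduced to
positive ones at the end of the proof.
\end{remark}

\noindent We need two lemmas. Fix $\alpha,\delta$, write $k=k_n$ and
$G(z)=(H-z)^{-1}$, and set
\begin{gather*}
A=e_\delta e_\alpha^*,\qquad A'=\sigma^xA\sigma^x=e_{-\delta}e_{-\alpha}^*,\\
a=v^2f_{\alpha,\delta}(z_1,z_2),\qquad a'=v^2f_{-\alpha,-\delta}(z_1,z_2).
\end{gather*}

\begin{lemma}\label{l:two}
In the domain $\Im z_1>0>\Im z_2$ we have $aa'\ne1$ and, locally uniformly,
\[
\Gamma_n(z_1,z_2):=\bigl\langle\bigl(G(z_2)(A\otimes\mathbf 1_n)G(z_1)
\bigr)_{kk}\bigr\rangle\longrightarrow f(E,z_2)\,B\,f(E,z_1),\qquad
B:=\frac{A+aA'}{1-aa'} .
\]
\end{lemma}

\begin{proof}
Suppose first that $\eta:=\min_j|\Im z_j|>2\max(1,v)$. Then $|a|,|a'|\le1/4$
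and $\|B\|\le4/3$. The matrix
$K=\int f(\lambda,z_2)Bf(\lambda,z_1)\,\nu_0(d\lambda)$ satisfies, by
(\ref{f2}),
\begin{equation}\label{K}
v^2K=\frac{aA+aa'A'}{1-aa'},\qquad\text{hence}\qquad
A+v^2\sigma^xK\sigma^x=B.
\end{equation}
We apply Theorem \ref{t:one} with $p=4$, $b=2/\eta$ and
\[
Z=\begin{pmatrix}s\sigma^z-z_2&-A\\0&s\sigma^z-z_1\end{pmatrix},\quad
S=\begin{pmatrix}v\sigma^x&0\\0&v\sigma^x\end{pmatrix},\quad
F=\begin{pmatrix}f(z_2)&K\\0&f(z_1)\end{pmatrix}.
\]
Note that $b\|S\|=2v/\eta<1$. By (\ref{tri}),
\[
\cG=\begin{pmatrix}H-z_2&-A\otimes\mathbf 1_n\\0&H-z_1\end{pmatrix}^{-1}
=\begin{pmatrix}G(z_2)&G(z_2)(A\otimes\mathbf 1_n)G(z_1)\\0&G(z_1)
\end{pmatrix},
\]
so $\|\cG\|\le\eta^{-1}+\eta^{-2}\le b$. Deleting a block row and the
corresponding column only replaces $H$ by a Hermitian submatrix and
$\mathbf 1_n$ by $\mathbf 1_{n-1}$. Thus (i) holds. Next, by (\ref{fm}),
(\ref{K}) and (\ref{tri}),
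\[
F(\lambda)=\begin{pmatrix}f(\lambda,z_2)^{-1}&-B\\0&f(\lambda,z_1)^{-1}
\end{pmatrix}^{-1}
=\begin{pmatrix}f(\lambda,z_2)&f(\lambda,z_2)Bf(\lambda,z_1)\\
0&f(\lambda,z_1)\end{pmatrix}.
\]
This matrix has norm at most $\eta^{-1}+2\eta^{-2}\le b$, and its
$\nu_0$-integral is $F$. Thus (ii) holds. The theorem and the continuity of
$F(\lambda)$ give $\langle\cG_{kk}\rangle\to F(E)$. The upper right corner of
this relation is the asserted limit.

The functions $\Gamma_n$ are analytic and bounded by
$|\Im z_1\,\Im z_2|^{-1}$. By Vitali's theorem they converge locally
uniformly in the whole domain to an analytic function $\Gamma$. By analytic
continuation, the identity
\[
(1-aa')\,\Gamma(z_1,z_2)=f(E,z_2)(A+aA')f(E,z_1)
\]
holds throughout the domain. Its right-hand side is never zero, because
$f(E,z)$ is invertible and $A,A'$ are distinct matrix units. Hence $aa'\ne1$,
and we may divide by $1-aa'$.
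\end{proof}

For a function $\varphi$ on $\mathbb R$ put
$\|\varphi\|_*=\sup_\lambda(1+\lambda^2)^{-1/2}|\varphi(\lambda)|$, and let
$u_t(\lambda)=e^{-it\lambda}$.

\begin{lemma}\label{l:cut}
For $t,\eta>0$ and $N\ge1$ the function
\[
\varphi_{N,\eta}(\lambda)=\frac1{2\pi i}\int_{-N+i\eta}^{N+i\eta}
\frac{e^{-itz}}{\lambda-z}\,dz
\]
satisfies $\|\varphi_{N,\eta}-u_t\|_*\le C/N$, where $C$ depends only on $t$
and $\eta$.
\end{lemma}

\begin{proof}
Closing the contour in the lower half-plane shows, by Jordan's lemma, that
$\varphi_{N,\eta}(\lambda)\to u_t(\lambda)$ as $N\to\infty$. It remains to
bound the integrals over the two omitted rays. For the right one,
integration by parts gives
\[
\biggl|\int_{N+i\eta}^{\infty+i\eta}\frac{e^{-itz}}{\lambda-z}\,dz\biggr|
\le\frac{e^{t\eta}}t\biggl(\frac1{|\lambda-N-i\eta|}
+\int_N^\infty\frac{dx}{(\lambda-x)^2+\eta^2}\biggr).
\]
The bracket is at most $4/N$ if $|\lambda|\le N/2$. Otherwise it is at most
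$(1+\pi)/\eta\le2(1+\pi)|\lambda|/(\eta N)$. The left ray is treated in the
same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For bounded continuous $\varphi,\psi$ consider the bilinear form
\[
\Lambda_n(\varphi,\psi)=\bigl\langle\Tr\,(\rho(0)\otimes P_k)\,
\psi(H)(A\otimes\mathbf 1_n)\varphi(H)\bigr\rangle .
\]
By (\ref{rho}), $r_n(t):=\rho^{(n)}_{\alpha,\delta}(E_k,t)$ equals
$\Lambda_n(u_t,u_{-t})$. We claim that
\begin{equation}\label{L}
|\Lambda_n(\varphi,\psi)|\le C_0\,\|\varphi\|_*\|\psi\|_*
\end{equation}
with $C_0$ independent of $n$. Indeed, $\rho(0)\otimes P_k$ is a convex
combination of projections on unit vectors $x=\xi\otimes e_k$. For such a
vector the spectral theorem gives
\[
|x^*\psi(H)(A\otimes\mathbf 1_n)\varphi(H)x|
\le\|\varphi\|_*\|\psi\|_*\,(1+\|Hx\|^2).
\]
Here $\|Hx\|\le s+|E_k|+vn^{-1/2}\|w_ne_k\|$, the sequence $E_k$ is bounded,
and $\langle\|w_ne_k\|^2\rangle\le nm_4^{1/2}$. This proves (\ref{L}).

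Fix $t>0$ and $N_1,N_2\ge1$. The definition of $\varphi_{N,\eta}$ yields
\[
\Lambda_n(\varphi_{N_1,\eta_1},\overline{\varphi_{N_2,\eta_2}})
=\frac1{(2\pi)^2}\int_{L_2(N_2)}dz_2\int_{L_1(N_1)}dz_1\,e^{it(z_2-z_1)}
\Tr\rho(0)\Gamma_n(z_1,z_2).
\]
By (\ref{L}) and Lemma \ref{l:cut}, the left-hand side differs from $r_n(t)$
by at most $C(N_1^{-1}+N_2^{-1})$, with $C$ independent of $n$, $N_1$, $N_2$.
By Lemma \ref{l:two}, $\Tr\rho(0)\Gamma_n$ converges uniformly on the
segments to $\Tr\rho(0)f(E,z_2)Bf(E,z_1)$, which is the fraction in
(\ref{main}). So the right-hand side tends to the expression $I(N_1,N_2)$
obtained from (\ref{main}) by replacing $L_j$ with $L_j(N_j)$. Since $N_1$
and $N_2$ are arbitrary, $r_n(t)$ is a Cauchy sequence, and
\[
\bigl|\lim_{n\to\infty}r_n(t)-I(N_1,N_2)\bigr|\le C(N_1^{-1}+N_2^{-1}).
\]
Letting $N_1,N_2\to\infty$ proves (\ref{main}).

The integral may also be read as an iterated one. To see this, apply
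(\ref{L}) to $\varphi=\varphi_{N,\eta_1}-\varphi_{N',\eta_1}$ and
$\psi(\lambda)=(\lambda-z_2)^{-1}$, and let $n\to\infty$. We find that the
inner integrals over $L_1(N)$ and $L_1(N')$ differ by $O(1/N+1/N')$,
uniformly in $z_2\in L_2$. Hence we may let $N_1\to\infty$ first, under the
outer integral.

Finally, $\|u_t-u_{t'}\|_*\le|t-t'|$ and $\|u_t\|_*=1$, so (\ref{L}) gives
$|r_n(t)-r_n(t')|\le2C_0|t-t'|$. Together with pointwise convergence, this
implies uniform convergence on every interval $[0,T]$. Entrywise complex
conjugation of (\ref{rho}) replaces $(t,w_n,\rho(0))$ by
$(-t,\overline{w_n},\overline{\rho(0)})$ and preserves (\ref{w}). The
convergence is therefore uniform on $[-T,0]$ as well.
\end{proof}

Theorem \ref{t:main} contains Theorem 4.1 of \cite{LLP}, whose functions
$f_\alpha$ are characterized by the same system (\ref{f}). In particular,
$\nu_0$ need not have a density, bounded support or any finite moment. The
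condition $E\in\operatorname{supp}\nu_0$ imposed there is not needed.

The Gaussian law is not needed either. The extension to real symmetric
interactions with independent entries and bounded fourth moments was stated
without proof in Section 2 of \cite{LP04}, where it is said to require more
involved techniques. Here it is part of the same argument. The variance
bound and the van Hove asymptotics of \cite{LLP} are separate results, which
we have neither used nor reproved.

\end{document}
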